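\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{component}{Component}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\invo}{\mathfrak{s}}
\newcommand{\lf}{\mathrm{LF}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of the rebalancing theorem]{A short proof of the rebalancing theorem for non-reversible Markov jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rebalancing produces non-reversible continuous-time samplers from jump processes in skew-detailed balance.
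Since the resulting rates may be unbounded, one has to exclude explosion as well as prove invariance.
We give a short, self-contained proof of the theorem of Jansson, Schauer, Seyer and Sharma that does both, under its original hypotheses.
Integrating the backward equation against the target yields the two conclusions at once, with no analysis of the embedded chain.
Separately, we shorten their proof of geometric ergodicity for the leapfrog-based sampler.
\end{abstract}

\maketitle

\section{Introduction}

A Markov jump process can be made to sample a given distribution by weighting each jump rate with a function of the ratio of target densities \citep{zanella,power}.
If detailed balance is relaxed to skew-detailed balance \citep{turitsyn,andrieu}, the sampler can keep its direction of travel over many jumps.
The main theorem of \citet[Theorem~2]{jansson} justifies this construction on a Polish space, with unbounded rates and without irreducibility.
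Their proof passes to the embedded chain, finds an invariant probability measure for it, and shows by a recurrence argument that the mean holding times have an infinite sum.
It then calls on two results of \citet[12.18 and 12.23]{kallenberg} to obtain the process and to carry invariance back to continuous time.
In the reversible case, \citet[Theorem~2.1]{livingstone} also begin by excluding explosion, using irreducibility and a law of large numbers.

This note proves the theorem directly.
The backward equation holds whether or not the process explodes, and its right-hand side is bounded by the total jump rate.
When that rate is integrable, we can integrate the equation against the target and find that the target is invariant for the process killed at explosion.
In particular no mass is lost, so there is no explosion.
The whole proof, in Section~\ref{sec:proofs}, takes about a page.
It uses conditioning on the first jump and elementary integration theory, and quotes no theorem about Markov processes.

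The ingredients are classical.
The backward equation for possibly explosive processes goes back to \citet{feller}, and using it to check invariance is the textbook argument on a finite state space \citep[Section~3.5]{norris}.
On a countable space, \citet{anderson} show that global balance and an integrable rate prevent explosion, by constructing a stationary solution of a stochastic equation and counting its jumps.
Our verification of global balance condenses that of \citet{jansson}. It treats balance as a symmetry of a measure on pairs, in the manner of \citet{tierney}, and bounds the mean rate as in \citet[Proposition~2.2]{livingstone}.
Our contribution is the shorter route, and we claim no novelty for the statements.

\section{Rebalancing device}\label{sec:device}

\subsection{Markov jump processes}

Let $S$ be a Polish space. All sets and maps are Borel measurable.
A \emph{rate kernel} is a kernel $\mu$ on $S$ whose total rate $\lambda(a)=\mu(a,S)$ is finite at each $a$.
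Put
\[
\cA f(a)=\int_S \big(f(b)-f(a)\big)\,\mu(a,\dd b).
\]

The Markov jump process with rate kernel $\mu$ is given by the usual construction.
Under $\PP_a$, let $Y_0=a,Y_1,\dotsc$ be a Markov chain with kernel $\mu(b,\cdot)/\lambda(b)$, absorbed where $\lambda=0$.
Let $E_0,E_1,\dotsc$ be standard exponential variables, independent of each other and of the chain.
With $1/0=\infty$, set
\[
\tau_n=\sum_{i<n}\frac{E_i}{\lambda(Y_i)},\qquad \zeta=\sup_n\tau_n,\qquad Z_t=Y_n\quad\text{for }\tau_n\le t<\tau_{n+1}.
\]
This defines $Z$ up to the explosion time $\zeta$, without any assumption on $\mu$. Jumps from a state to itself are allowed.
The process is \emph{nonexplosive} from $a$ if $\PP_a(\zeta=\infty)=1$.

\subsection{Skew-detailed balance and rebalancing}

\begin{definition}
A rate kernel $\tilde\mu$ is in \emph{skew-detailed balance} for a $\sigma$-finite measure $\tilde\pi$ and an involution $\invo$ of $S$ if the map $\theta(a,b)=(\invo(b),\invo(a))$ preserves the measure
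\[
Q(\dd a,\dd b)=\tilde\pi(\dd a)\,\tilde\mu(a,\dd b).
\]
\end{definition}

\citet{jansson} write this as $\int f\,\dd Q=\int f\circ\theta\,\dd Q$ for suitably integrable $f$. The two forms agree because $Q$ is $\sigma$-finite.
For a target probability measure $\pi$, their device takes the following input.

\begin{component}
A $\sigma$-finite measure $\tilde\pi$ with $\pi\ll\tilde\pi$. We let $h\colon S\to[0,\infty)$ be any version of $\dd\pi/\dd\tilde\pi$.
\end{component}

\begin{component}
An involution $\invo$ of $S$ that preserves both $\pi$ and $\tilde\pi$.
\end{component}

\begin{component}
A rate kernel $\tilde\mu$, with total rate $\tilde\lambda$, in skew-detailed balance for $\tilde\pi$ and $\invo$.
\end{component}

We first state a criterion for existence and stationarity, and then the rebalancing theorem. Both are proved in the supplement.

\begin{theorem}\label{thm:criterion}
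Let $\pi$ be a probability measure and $\mu$ a rate kernel such that
\begin{equation}\label{eq:criterion}
\int\lambda\,\dd\pi<\infty,\qquad \int\cA f\,\dd\pi=0\quad\text{for all bounded }f.
\end{equation}
Then, for all $t\ge0$ and $B\subseteq S$,
\begin{equation}\label{eq:invariance}
\int\PP_a(t<\zeta,\ Z_t\in B)\,\pi(\dd a)=\pi(B).
\end{equation}
The set $G$ of states from which $Z$ is nonexplosive has $\pi(G)=1$, and $\mu(a,S\setminus G)=0$ for $a\in G$.
\end{theorem}

\begin{theorem}[\citealp{jansson}]\label{thm:main}
Given Components 1--3, assume that $\int\tilde\lambda\,\dd\pi<\infty$.
Let $g\colon[0,\infty)\to[0,\infty)$ be monotone, with
\begin{equation}\label{eq:balancing}
g(0)=0,\qquad g(1)=1,\qquad g(t)=t\,g(1/t)\quad(t>0).
\end{equation}
Put $\lambda_g(a,b)=g(h(b)/h(a))$ if $h(a)>0$ and $\lambda_g(a,b)=0$ otherwise, and define
\[
\ell(a)=\int\lambda_g(a,b)\,\tilde\mu(a,\dd b),\qquad
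\lambda_\invo(a)=\max\{\ell(\invo(a))-\ell(a),\,0\},
\]
\begin{equation}\label{eq:kernel}
\mu(a,\dd b)=\lambda_g(a,b)\,\tilde\mu(a,\dd b)+\lambda_\invo(a)\,\delta_{\invo(a)}(\dd b).
\end{equation}
Then $\mu$ satisfies \eqref{eq:criterion}.
Hence the Markov jump process with rate kernel $\mu$ exists for all time from $\pi$-almost every state, and $\pi$ is stationary for it.
\end{theorem}

Formula \eqref{eq:kernel} does not give a finite rate on the set $D$ where $\ell$ or $\ell\circ\invo$ is infinite, and there we put $\mu(a,\cdot)=0$.
The proof shows that $D$ is $\pi$-null and that, from $\pi$-almost every state, it is almost surely never visited.

\begin{remark}
In \citet{jansson}, existence means that some modification of $\mu$ on a $\pi$-null set is nonexplosive from every state.
The kernel $\ind_G(a)\mu(a,\dd b)$ is such a modification. Its process stands still outside $G$ and coincides with $Z$ when started in $G$, so it too has $\pi$ as a stationary measure.
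A null set cannot be avoided. On $S=\{0,1,\dotsc\}$, take $\pi=\tilde\pi=\delta_0$, $h\equiv1$, $\invo=\mathrm{id}$ and $\tilde\mu(n,\cdot)=n^2\delta_{n+1}$. Then $\mu=\tilde\mu$ explodes from every $n\ge1$.
\end{remark}

\begin{remark}
Monotonicity serves only to bound $g$ on $[0,1]$.
The same proof applies to any measurable $g$ that satisfies \eqref{eq:balancing} and is bounded there.
\end{remark}

\section{A sampler based on Hamiltonian dynamics}

This section is a complement and is not needed for Theorem~\ref{thm:main}.
On $\RR^d\times\RR^d$, let $H(q,p)=U(q)+\|p\|^2/2$, $\pi\propto e^{-H}$ and $\invo(q,p)=(q,-p)$, and let $\rho$ be the standard Gaussian law.
The leapfrog map $\lf(q,p)=(q_1,p_1)$ with step size $\ep$ is
\[
q_1=q+\ep p-\frac{\ep^2}{2}\nabla U(q),\qquad p_1=p-\frac\ep2\big(\nabla U(q)+\nabla U(q_1)\big).
\]
Write $\Delta=H\circ\lf-H$.
Rebalancing $\tilde\mu(z,\cdot)=\delta_{\lf(z)}$ relative to Lebesgue measure, and redrawing the momentum at a constant rate $\lambda_\rho>0$, gives the Flip-Frog-Fresh (FFF) sampler of \citet{jansson}:
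\[
\mu(z,\cdot)=g\big(e^{-\Delta(z)}\big)\delta_{\lf(z)}+\lambda_\invo(z)\,\delta_{\invo(z)}+\lambda_\rho\,\delta_q\otimes\rho,\qquad z=(q,p).
\]
Denote its transition kernels by $P_t$. The following is their Theorem~3.

\begin{theorem}\label{thm:ergodic}
Let $U\in C^2(\RR^d)$ have an $M$-Lipschitz gradient and satisfy $\nabla^2U(q)\succeq mI$ for $\|q\|>r$, where $m,r>0$.
Let $g$ be as in Theorem~\ref{thm:main}, with $g(t)\le ct/\log t$ for some $c>0$ and all $t\ge2$, and let $0<\ep<2\sqrt m/M$.
Then FFF is nonexplosive from every state, and there are $C,\gamma>0$ such that, with $V=1+H-\min H$,
\[
\|P_t(z,\cdot)-\pi\|_{\mathrm{TV}}\le C\,V(z)\,e^{-\gamma t}\qquad\text{for all }z\text{ and }t\ge0.
\]
\end{theorem}

Our proof, also in the supplement, keeps their Lyapunov function, their expansion of $\Delta$ and their three-jump path for the minorization.
The saving is in the drift condition, where one scalar inequality replaces the division of phase space into two regions.

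\begin{remark}
As in their proof, each jump consists of one leapfrog step. The statement can fail for iterates of $\lf$.
For $U(q)=q^2/2$ and $\ep=\sqrt2$ one has $\lf^2=-\mathrm{id}$, so a sampler using $\lf^2$ conserves $|q|$.
\end{remark}

\setcounter{section}{0}
\renewcommand\thesection{S\arabic{section}}
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}

\section{Rebalancing device: Proofs of Section~\ref{sec:device}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix $B$ and let $u_t(a)=\PP_a(t<\zeta,\ Z_t\in B)$, a measurable function of $(t,a)$ with values in $[0,1]$.
After the first jump, the construction of $Z$ starts afresh from $Y_1$.
Conditioning on that jump, and writing $s$ for the time that remains after it,
\[
u_t(a)=e^{-\lambda(a)t}\left(\ind_B(a)+\int_0^t e^{\lambda(a)s}\int u_s(b)\,\mu(a,\dd b)\,\dd s\right).
\]
Thus $u_t(a)$ is continuous in $t$ for every $a$, and so the inner integral is continuous in $s$ by bounded convergence.
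Differentiating gives the backward equation $\partial_tu_t=\cA u_t$.
Since $|\cA u_t|\le\lambda$ and $\lambda$ is $\pi$-integrable, we may differentiate under the integral sign, and \eqref{eq:criterion} gives
\[
\frac{\dd}{\dd t}\int u_t\,\dd\pi=\int\cA u_t\,\dd\pi=0.
\]
As $u_0=\ind_B$, this proves \eqref{eq:invariance}.

Now take $B=S$. Letting $t\to\infty$ in \eqref{eq:invariance} gives $\pi(G)=1$.
For $a\in G$ we have $u_t(a)=1$ for all $t$, so the backward equation reads $\int\PP_b(\zeta\le t)\,\mu(a,\dd b)=0$.
Letting $t\to\infty$ gives $\mu(a,S\setminus G)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w(x,y)=x\,g(y/x)$ for $x>0$, and $w(0,y)=0$.
By \eqref{eq:balancing}, $w$ is symmetric.
Also $w(x,y)\le x+y$, because we may assume $y\le x$, and $g\le1$ on $[0,1]$.
Consider the measure
\[
J(\dd a,\dd b)=\pi(\dd a)\,\lambda_g(a,b)\,\tilde\mu(a,\dd b)=w\big(h(a),h(b)\big)\,Q(\dd a,\dd b),
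\]
whose first marginal is $\ell\,\dd\pi$.

Since $\invo$ preserves $\pi$ and $\tilde\pi$, the function $h\circ\invo$ is another version of $\dd\pi/\dd\tilde\pi$.
So $h(\invo(a))=h(a)$ for $Q$-almost every $(a,b)$, and applying $\theta$ shows the same for $b$.
The density $w(h(a),h(b))$ is therefore $\theta$-invariant $Q$-almost everywhere, and hence $\theta$ preserves $J$.
Moreover,
\[
\int\ell\,\dd\pi\le\int\big(h(a)+h(b)\big)\,\dd Q=2\int h(a)\,\dd Q=2\int\tilde\lambda\,\dd\pi<\infty.
\]
Thus $\ell$ and $\ell\circ\invo$ are $\pi$-integrable and $\pi(D)=0$. Outside $D$ the total rate is
\[
\lambda=\ell+\lambda_\invo=\max\{\ell,\ \ell\circ\invo\},
\]
so $\lambda$ is $\pi$-integrable and $\lambda\circ\invo=\lambda$.

Let $f$ be bounded. As $\theta$ preserves the finite measure $J$, we have $\int f(b)\,\dd J=\int f(\invo(a))\,\dd J$. Hence
\begin{equation}\label{eq:odd}
\int\cA f\,\dd\pi=\int\big(f(b)-f(a)\big)\,\dd J+\int(f\circ\invo-f)\,\lambda_\invo\,\dd\pi=\int(f\circ\invo-f)\,\lambda\,\dd\pi.
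\end{equation}
The last integrand changes sign under $\invo$, which preserves $\pi$, so the integral is zero.
This proves \eqref{eq:criterion}, and Theorem~\ref{thm:criterion} applies.
Finally, the states in $D$ are absorbing, so by \eqref{eq:invariance} the process started from $\pi$ visits $D$ by time $t$ with probability $\pi(D)=0$.
\end{proof}

\begin{remark}
Theorem~1 of \citet{jansson} follows as well.
Its hypotheses say that $\invo$ preserves $\pi$, that $\lambda$ is integrable and $\invo$-invariant, and that the two ends of \eqref{eq:odd} are equal. The same change of sign then gives \eqref{eq:criterion}.
\end{remark}

\section{Geometric ergodicity of FFF: Proof of Theorem~\ref{thm:ergodic}}

Throughout, $C$ denotes positive constants that do not depend on the state.

\subsection{Drift condition}

For $\delta\ne0$, the set of $s\in[0,1]$ with $\|q+s\delta\|\le r$ has length at most $2r/\|\delta\|$.
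The Hessian is at least $-MI$ on this set and at least $mI$ off it. Hence, for $k=0,1$ and all $q,\delta$,
\begin{equation}\label{eq:segment}
\int_0^1s^k\,\langle\delta,\nabla^2U(q+s\delta)\delta\rangle\,\dd s\ge\frac{m}{k+1}\|\delta\|^2-2r(m+M)\|\delta\|.
\end{equation}
Taking $k=0$ and $q=0$ gives $\langle x,\nabla U(x)\rangle\ge m\|x\|^2-C\|x\|$.
So $U$ grows at least quadratically, $\pi$ is well defined, $V$ has compact sublevel sets, and $\|q\|\le C(1+\|\nabla U(q)\|)$.

From now on let $\delta=q_1-q=\ep p-\ep^2\nabla U(q)/2$, so that $\|\nabla U(q)\|\le C(\|p\|+\|\delta\|)$.
Since $U(q)\le C(1+\|q\|^2)$, we obtain
\begin{equation}\label{eq:Vbound}
V\le C\big(1+\|p\|^2+\|\delta\|^2\big).
\end{equation}
Put $R=\nabla U(q_1)-\nabla U(q)$. Expanding $p_1=p-\ep\nabla U(q)-\ep R/2$ gives
\[
\Delta=\big[U(q_1)-U(q)-\langle\delta,\nabla U(q_1)\rangle\big]+\frac\ep2\langle p,R\rangle+\frac{\ep^2}{8}\|R\|^2.
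\]
By integration by parts, the square bracket is minus the integral in \eqref{eq:segment} with $k=1$.
As $\|R\|\le M\|\delta\|$,
\[
\Delta\le-\Big(\frac m2-\frac{\ep^2M^2}{8}\Big)\|\delta\|^2+C(1+\|p\|)\|\delta\|.
\]
The coefficient of $\|\delta\|^2$ is negative by the bound on $\ep$.
Young's inequality and \eqref{eq:Vbound} thus give $c_1,c_2>0$ with $\Delta\le-c_1V+c_2(1+\|p\|^2)$.

For every real $x$ we have $x\,g(e^{-x})\le x$, because $g$ is non-decreasing and $g(1)=1$.
For $x\ge\log2$ we also have $x\,g(e^{-x})=xe^{-x}g(e^x)\le c$.
With $c'=\max\{c,\log2\}$, it follows that
\[
x\,g(e^{-x})\le\min\{x,c'\}\le\eta x+c'\qquad(x\in\RR,\ 0\le\eta\le1).
\]
Choose $\eta=\min\{1,\lambda_\rho/(2c_2)\}$. Flips do not change $V$, so
\begin{equation}\label{eq:drift}
\cA V=\Delta\,g(e^{-\Delta})+\frac{\lambda_\rho}{2}\big(d-\|p\|^2\big)\le-\alpha V+\beta,
\end{equation}
where $\alpha=\eta c_1$ and $\beta=\eta c_2+c'+\lambda_\rho d/2$.

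\subsection{Minorization condition}

Monotonicity and \eqref{eq:balancing} give $\min\{1,t\}\le g(t)\le\max\{1,t\}$.
So on each compact set the total rate is bounded, and the leapfrog rate is bounded away from zero.

Let $K$ be compact and let $B_0$ be the closed unit ball of $\RR^{2d}$.
From $z=(q,p)\in K$, consider paths with exactly three jumps in $[0,1]$: a refreshment to momentum $v$, a leapfrog jump to position $q'=q+\ep v-\ep^2\nabla U(q)/2$, and a refreshment to momentum $p'$.
If $(q',p')\in B_0$, all four states lie in a compact set depending only on $K$.
On that set, let the total rate be at most $\Lambda$ and the leapfrog rate at least $\ell_0>0$.
Integrating over the three jump times,
\begin{equation}\label{eq:minor}
P_1(z,B)\ge\frac{\lambda_\rho^2\,\ell_0\,e^{-\Lambda}}{6}\iint\ind_{B\cap B_0}(q',p')\,\rho(\dd v)\,\rho(\dd p')\ge c_K\,\mathrm{Leb}(B\cap B_0)
\end{equation}
for some $c_K>0$.
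The last step holds because $v\mapsto q'$ is an affine bijection with Jacobian $\ep^d$, and the Gaussian density is bounded away from zero on compact sets.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
We first use the stopping argument of \citet{meyn}.
Let $\sigma_n$ be the exit time from $\{V\le n\}$.
On this compact set both $\lambda$ and $\int V(b)\,\mu(\cdot,\dd b)$ are bounded, so Dynkin's formula and \eqref{eq:drift} give
\[
\EE_z\big[e^{\alpha(t\wedge\sigma_n)}V(Z_{t\wedge\sigma_n})\big]\le V(z)+\beta e^{\alpha t}/\alpha.
\]
Hence $\PP_z(\zeta\le t)\le\PP_z(\sigma_n\le t)\to0$, and Fatou's lemma gives $P_1V\le e^{-\alpha}V+\beta/\alpha$.

Next, $\pi$ is stationary.
The map $T=\invo\circ\lf$ is a volume-preserving involution, and $\theta(z,\lf(z))=(Tz,\lf(Tz))$.
So $\delta_{\lf(z)}$ is in skew-detailed balance for Lebesgue measure, and its rebalanced kernel satisfies \eqref{eq:criterion} by Theorem~\ref{thm:main}.
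Refreshment adds a constant to $\lambda$ and a term of $\pi$-mean zero to $\cA f$, so Theorem~\ref{thm:criterion} applies to FFF.

Finally, we use Harris' theorem in the form of \citet[Theorem~1.2]{hairer}.
Suppose that a Markov kernel $P$ and a function $V\ge0$ satisfy $PV\le\gamma_0V+K_0$ with $0<\gamma_0<1$.
Suppose also that, for some $R_0>2K_0/(1-\gamma_0)$, the measures $P(z,\cdot)$ with $V(z)\le R_0$ dominate a common non-zero measure.
Then $P$ has a unique invariant probability measure, and its total variation distance from $P^n(z,\cdot)$ is at most $C(1+V(z))e^{-\gamma n}$ for some $C,\gamma>0$.
By the bound on $P_1V$ and \eqref{eq:minor}, this applies to $P_1$, whose invariant measure is $\pi$.
Since $V\ge1$ and $\|P_t(z,\cdot)-\pi\|_{\mathrm{TV}}$ is non-increasing in $t$, the theorem follows.
\end{proof}

\end{document}
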